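# Profile-independent limits on p-air cross sections, from air showers to asymptotic energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the total cross section σ, the elastic cross section and the slope B of pp scattering fix the p-air cross section in Glauber-Gribov theory. The absorptive pp profile and its diffractive eigenstates are left arbitrary. For independent nucleons we derive a closed-form ceiling, valid at every energy and to all orders of inelastic screening. Together with a one-channel floor, it gives a band of half-width 4 to 7% between 1 and 100 TeV. For an arbitrary nuclear wave function we find the exact set of asymptotic values of the pA to pp ratio. With the limiting forward quantities of Kohara, Ferreira and Kodama, whose model gives 1.48 for air, this set is the interval from 0.68 to 1.55. We also prove that total pA and pp cross sections become equal only if the proton becomes black.

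## 1 Motivation

Extensive Air Showers (EAS) measure the p-air production cross section at pp energies up to about 100 TeV. Their interpretation rests on Glauber-Gribov theory [3], which needs the whole impact parameter profile of the pp amplitude and its diffractive eigenstates [4]. Extrapolations from accelerators mainly supply a few forward quantities, and the rest is taken from a model [5, 6]. Recent calculations use many eigenstates [7], and pO collisions at the LHC now offer a direct test [8]. The choice of profile matters: the usual Gaussian exceeds the black disk limit at a few TeV, and repairing it changes the result [9].

Kohara, Ferreira and Kodama (KFK) [1, 2] described the EAS data with amplitudes that never become black. In [1], both $\sigma_{\rm el}/\sigma$ and $\sigma/16\pi B$ tend to 0.3588, and a fit to computed points gives $\sigma^{\rm inel}_{\rm p-air}/\sigma\to1.48$. For an expanding black disk this limit is 1/2, and total cross sections become independent of the target [10, 11]. Each of these results belongs to a particular amplitude. To our knowledge, the range allowed by the forward quantities themselves has not been determined.

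The present work bounds this range at EAS energies and determines it exactly at asymptotic energies. The mathematical tools are borrowed from the theory of sample maxima [12, 13] and from extremal graph theory [14]. The use of convexity to fix the sign of inelastic screening is standard in the eigenstate method [15]. What is new is the reduction of the pA problem to these tools, and the resulting limits.

## 2 Forward Amplitudes and Profile Areas

We label the diffractive eigenstates of a nucleon by $i\in[0,1]$, with uniform weight. Models with finitely many channels correspond to step functions of $i$. We assume that the S-matrix eigenvalues are absorptive and symmetric between projectile and target,

$$0\le S_{ij}(\vec b)=S_{ji}(\vec b)\le1 .\tag{1}$$

Neutrons are treated as protons. We write $S_i=\int S_{ij}\,dj$ and $S=\int S_i\,di$. The elastic profile is $T(b)=1-S(b)$. In the one-channel Glauber model, $S_{ij}=S$.

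With $\hbar c=1$, the forward quantities are

$$\sigma=2\int T\,d^2b,\qquad \sigma_{\rm el}=\int T^2d^2b,\qquad B\sigma=\int b^2T\,d^2b ,\tag{2}$$

all assumed finite. We put

$$\sigma_{\rm in}=\sigma-\sigma_{\rm el},\qquad X=\frac{\sigma_{\rm el}}{\sigma},\qquad R=\frac{\sigma}{16\pi B},\qquad \lambda=1-2X .$$

A black disk has $X=R=1/2$.

For any integrable $F(\vec b)$ with values in $[0,1]$, let $q_F(p)$ be the area of the region where $1-F<p$. This is a non-negative, non-decreasing function of $p\in(0,1)$. Writing $F$ as a superposition of these regions gives

$$\int[1-(1-F)^n]\,d^2b=\int_0^1np^{n-1}q_F\,dp,\qquad \int_0^1q_F^2\,dp\le2\pi\int b^2F\,d^2b .\tag{3}$$

The inequality holds because a region of area $a$ has $\int b^2d^2b\ge a^2/2\pi$. It is an equality when $F$ is a non-increasing function of $|\vec b|$.

We denote the scalar product of $L^2(0,1)$ by $(\cdot,\cdot)$ and set $Q=2q_T/\sigma$. Eq. (3) with $n=1,2$ turns Eq. (2) into

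$$(1,Q)=1,\qquad (2p-1,Q)=\lambda,\qquad \|Q\|^2\le\frac1{2R} .\tag{4}$$

Therefore

$$Q=1+3\lambda(2p-1)+Q_\perp,\qquad \|Q_\perp\|^2\le\Delta\equiv\frac1{2R}-1-3\lambda^2 ,\tag{5}$$

where $Q_\perp$ is orthogonal to 1 and $p$. The inequality $\Delta\ge0$ is a bound of MacDowell-Martin type [16]. The size of $\Delta$ measures the freedom that the forward quantities leave to the profile.

## 3 p-air Bounds at Finite Energy

As usual, the eigenstates are frozen during the collision. Those of the target nucleons are independent of each other and of the transverse positions $\vec r_1,\dots,\vec r_A$. The amplitude for no nucleon to be excited is then

$$\Omega=\int_0^1di\prod_{k=1}^AS_i(\vec b-\vec r_k).$$

This expression contains inelastic screening to all orders. With $\langle\cdot\rangle$ the average over positions,

$$\sigma^{\rm tot}_{pA}=2\int(1-\langle\Omega\rangle)d^2b,\qquad \sigma^{\rm inel}_{pA}=\int(1-\langle\Omega\rangle^2)d^2b,\qquad \sigma^{\rm prod}_{pA}=\int(1-\langle\Omega^2\rangle)d^2b .\tag{6}$$

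The last quantity is the total cross section minus its elastic and quasi-elastic parts.

In this section and the next, the positions are independent, with a common centred density $\varrho(\vec r)$ of mean square radius $\langle r_\perp^2\rangle$. Our first result is that every amplitude obeying Eq. (1) satisfies

$$\sigma^{\rm prod}_{pA}\le\sigma_{\rm in}+\frac{A-1}{\sqrt{2A-1}}\Big[2\pi\sigma_{\rm in}\langle r_\perp^2\rangle+4\pi B\sigma-\sigma_{\rm el}^2-\sigma_{\rm in}^2\Big]^{1/2}.\tag{7}$$

To prove it, let $G=1-S^2$ and $H=\varrho*G$, where the star denotes convolution. Jensen's inequality gives

$$\langle\Omega^2\rangle=\iint[\varrho*(S_iS_{i'})]^A\,di\,di'\ge(1-H)^A ,\tag{8}$$

with equality for one channel. We have $(1,q_H)=\sigma_{\rm in}$. By Eq. (3) and the Schwarz inequality, used as in [12],

$$\sigma^{\rm prod}_{pA}-\sigma_{\rm in}\le(Ap^{A-1}-1,\;q_H-\sigma_{\rm in})\le\frac{A-1}{\sqrt{2A-1}}\sqrt{\|q_H\|^2-\sigma_{\rm in}^2}.$$

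Second moments add under convolution, and $G=2T-T^2$. Hence

$$\|q_H\|^2\le2\pi\sigma_{\rm in}\langle r_\perp^2\rangle+4\pi B\sigma-2\pi\int b^2T^2d^2b .$$

Finally, Eq. (3) gives $2\pi\int b^2T^2d^2b\ge\|q_{T^2}\|^2\ge\sigma_{\rm el}^2$. This proves Eq. (7).

For one channel and a radially non-increasing $\varrho$ there is also a floor. Let $D$ be the centred disk of area $\sigma_{\rm in}$, and put $H_D=\varrho*1_D$. Then

$$\sigma^{\rm prod}_{pA}\ge\int[1-(1-H_D)^A]\,d^2b .\tag{9}$$

We use Riesz's inequality [17]: for non-negative functions, $\int f\,(g*h)$ does not decrease when all three are replaced by their symmetric decreasing rearrangements $f^*,g^*,h^*$. For any region $E$ of finite area it gives

$$\int_EH\le\int G^*\,(\varrho*1_{E^*})\le\int1_D\,(\varrho*1_{E^*})=\int_{E^*}H_D .$$

The second step holds because $\varrho*1_{E^*}$ is radially non-increasing, $0\le G^*\le1$ and $\int G^*=\sigma_{\rm in}$. Taking $E=\{H>t\}$ gives $\int(H-t)_+\le\int(H_D-t)_+$. Eq. (9) now follows from $\int H=\int H_D$ and the identity

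$$1-(1-H)^A=AH-A(A-1)\int_0^1(1-t)^{A-2}(H-t)_+\,dt .$$

In one channel a real part of the amplitude is easily included. If $S$ is complex, $S^2$ is replaced by $|S|^2$. Compared with the profile ${\rm Re}\,S$, this lowers $\sigma^{\rm prod}_{pA}$ by an amount between 0 and $A\int({\rm Im}\,S)^2d^2b$. Eq. (7) therefore survives when evaluated with the absorptive part. For the KFK amplitudes the shift is asymptotically negligible against $\sigma$.

## 4 Comparison with EAS Measurements

With $\ell=\log(\sqrt s/{\rm TeV})$, the inputs and the resulting curve of [1] are

$$\sigma=(69.3286+12.6800\,\ell+1.2273\,\ell^2)\ {\rm mb},$$
$$B=(16.2472+1.5392\,\ell+0.17476\,\ell^2)\ {\rm GeV}^{-2},$$
$$\sigma^{\rm prod}_{\rm p-air}=(383.474+33.158\,\ell+1.3363\,\ell^2)\ {\rm mb}.$$

We take $X=R$, as their forward amplitudes give, and neglect the real part. Air is taken as 78% nitrogen and 22% oxygen.

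The oscillator densities of [2] have $b_0=1.7069$ fm for nitrogen and $1.8133$ fm for oxygen. Their average over shells is

$$\varrho=\frac{(1-c+cx)\,e^{-x}}{\pi b_0^2},\qquad x=\frac{r^2}{b_0^2},\qquad c=\frac{2(A-4)}{3A}.$$

It is non-increasing because $c\le1/2$. The values of $\langle r_\perp^2\rangle=(1+c)b_0^2$ are 43.01 mb and 49.32 mb.

For the floor, let $x_0=\sigma_{\rm in}/\pi b_0^2$ and $P_k=e^{-x_0}x_0^k/k!$, and now put $x=b^2/b_0^2$. A Gaussian folded with $D$ gives $e^{-x}\int_0^{x_0}e^{-y}I_0(2\sqrt{xy})\,dy$. The density $\varrho$ is obtained from the Gaussian by the operator $1+c(x\partial_x^2+\partial_x)$, which commutes with folding. Thus

$$H_D=e^{-x}\sum_{k\ge0}\frac{x^k}{k!}\Big[\sum_{l>k}P_l+c(k-x_0)P_k\Big].$$

The table was evaluated by hand. The ceiling is a direct substitution. The floor uses the trapezoidal rule with step 2 in $x$, without a rigorous quadrature error. For nitrogen at 57 TeV, for example, the integrand of Eq. (9) at $x=0,2,\dots,12$ is 1.000, 0.966, 0.705, 0.332, 0.115, 0.034, 0.009, which gives 487 mb.

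| $\sqrt s$ (TeV) | $\sigma$ (mb) | $B$ (GeV$^{-2}$) | $\sigma_{\rm in}$ (mb) | Floor, Eq. (9) (mb) | KFK curve (mb) | Ceiling, Eq. (7) (mb) |
|---|---|---|---|---|---|---|
| 1 | 69.33 | 16.25 | 54.21 | 361 | 383 | 391 |
| 10 | 105.03 | 20.72 | 77.83 | 437 | 467 | 485 |
| 57 | 140.66 | 25.33 | 100.75 | 500 | 539 | 569 |
| 100 | 153.75 | 27.04 | 109.09 | 521 | 565 | 598 |

Every one-channel profile with these forward quantities lies in the band. No change of profile or of screening can exceed the KFK curve by more than 6%. The curve itself lies inside the band. This is a check rather than a consequence, since KFK treat the two shells separately and their Gaussian has $T(0)=4R>1$ in the last three rows.

The Auger value at 57 TeV, $505\pm22^{+28}_{-36}$ mb [6], is close to the floor. With these inputs, screening is not needed to reach it unless the profile is restricted beyond the value of $\sigma_{\rm in}$. The Akeno value quoted in [2], $550\pm72$ mb at 24.54 TeV, has its centre above the ceiling of 527 mb, although it is compatible within errors.

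Eq. (7) can also be inverted, since it increases with $\sigma$ at fixed $X$ and $R$. For $X=R=0.284$, the Auger central value requires $\sigma>117$ mb. One standard deviation lower, it requires $\sigma>102$ mb. Both limits hold for every profile and all orders of screening.

## 5 Asymptotic Properties in b-Space

The nuclear wave function is now arbitrary, with any correlations. The size of the nucleus enters only through

$$\epsilon=\frac1\sigma\sum_{k=1}^A\Big\langle\int di\int d^2b\,\big|S_i(\vec b-\vec r_k)-S_i(\vec b)\big|\Big\rangle .$$

Under geometric scaling, with $S_i$ a fixed function of $\vec b/\sqrt\sigma$, continuity of translations in $L^1$ gives $\epsilon\to0$ as $\sigma\to\infty$. Scaling is not needed if each $S_i$ is a non-decreasing function of $|\vec b|$. In that case $1-S_i$ is a superposition of disks, and a disk of radius $a$ differs from its translate by $\vec r$ on an area of at most $4a|\vec r|$. The Schwarz inequality then gives $\epsilon\le4A\sqrt{\langle r_\perp^2\rangle/2\pi\sigma}$.

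Our main result is the following. For $A\ge6$ and $X\ge1/8$, at every energy,

$$L_A\le\frac{\sigma^{\rm prod}_{pA}}{\sigma}\le\frac{\sigma^{\rm inel}_{pA}}{\sigma}\le U_A+2\epsilon ,\tag{10}$$

where

$$L_A=\frac{1-\eta_0^A}{\sqrt{2X}}-\frac{(1-\eta_0^A)^2}{2},\qquad \eta_0=1-\sqrt{2X},$$

$$U_A=\frac12\Big[1+3\lambda\,\frac{2A-1}{2A+1}+N_A\sqrt\Delta\Big],\qquad N_A=\frac{(2A-1)(2A-2)}{(2A+1)\sqrt{4A-1}} .$$

Consider, moreover, all sequences of amplitudes with $\epsilon\to0$ and given limits $X$ and $R>0$. The possible limits of the two ratios form exactly a closed interval $[r_-,r_+]$, given in Eq. (17), which is independent of the wave function. Its ends are

$$r_-=L_A\ \ \text{if}\ \ R\le X,\qquad r_+=U_A\ \ \text{if}\ \ \kappa\equiv\frac{\sqrt\Delta}{N_A}\le\lambda\le\frac13 .\tag{11}$$

**Upper limit.** Let $m(\vec b)=\int S_i^A\,di$. Replacing the factors of $\Omega$ one at a time gives $\int\langle|\Omega-m|\rangle d^2b\le\epsilon\sigma$. Each cross section in Eq. (6) is therefore within $2\epsilon\sigma$ of its value for $\Omega=m$. Since $m\ge S^A$ by convexity, Eq. (3) gives

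$$\sigma^{\rm inel}_{pA}/\sigma\le(w_+,Q)+2\epsilon,\qquad w_+=Ap^{2A-1}.\tag{12}$$

Following the orthogonal expansion of [13], we write

$$2w_+=1+3\gamma(2p-1)+g_\perp,\qquad \gamma=\frac{2A-1}{2A+1}.$$

The remainder is orthogonal to 1 and $p$, and

$$\|g_\perp\|^2=\frac{4A^2}{4A-1}-1-3\gamma^2=N_A^2 .$$

By Eq. (5), $2(w_+,Q)=1+3\gamma\lambda+(g_\perp,Q_\perp)\le2U_A$. This is the last inequality of Eq. (10). The middle one is $\langle\Omega\rangle^2\le\langle\Omega^2\rangle$.

The value $U_A$ is reached for $Q_\perp=\kappa g_\perp$, that is, for

$$Q_*=1-3\lambda+\kappa(3\gamma-1)+6(\lambda-\kappa\gamma)p+2A\kappa\,p^{2A-1}.\tag{13}$$

If $\kappa\le\lambda\le1/3$, this function is non-negative and non-decreasing. It then defines a monotone one-channel profile through $2\pi b^2/\sigma=Q_*(S)$, black inside $Q_*(0)$ and transparent outside $Q_*(1)$. This profile has exactly the prescribed $X$ and $R$.

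**Lower limit.** Hölder's inequality in $i$, followed by the inequality between geometric and arithmetic means, gives

$$\Omega^2\le\prod_km(\vec b-\vec r_k)^{2/A}\le\frac1A\sum_km(\vec b-\vec r_k)^2 ,$$

and likewise for the first power. Integration over $\vec b$ removes the positions, so that

$$\sigma^{\rm prod}_{pA}\ge\int(1-m^2)\,d^2b,\qquad \sigma^{\rm tot}_{pA}\ge2\int(1-m)\,d^2b .\tag{14}$$

We now use the symmetry in Eq. (1). Reiher and Wagner [14, Theorem 1.3] proved that a symmetric measurable function $S_{ij}$ from $[0,1]^2$ to $[0,1]$, with mean $S$, obeys

$$\int\Big(\int S_{ij}\,dj\Big)^Adi\le\mu(S)\equiv\max(\mu_1,\mu_2),\tag{15}$$

$$\mu_1=S^{(A+1)/2},\qquad \mu_2=\eta+(1-\eta)\eta^A,\qquad \eta=1-\sqrt{1-S}.$$

The value $\mu_1$ is attained when $S_{ij}$ is the indicator of a square $[0,a]^2$, and $\mu_2$ when $1-S_{ij}$ is. Thus $m\le\mu(S)$ at each impact parameter.

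Put $t=1-S$, $\tau=\sqrt t=1-\eta$ and $\psi_a(t)=(1-\mu_a^2)/2t$ for $a=1,2$. The measure $d\nu=2T\,d^2b/\sigma$ has unit mass, and the mean of $T$ under it is $2X$. Eq. (14) gives

$$\sigma^{\rm prod}_{pA}/\sigma\ge\int\min(\psi_1,\psi_2)(T)\,d\nu ,$$

$$\psi_1=\frac12\sum_{k=0}^A(1-t)^k,\qquad \psi_2=\frac12+\sum_{k=1}^A\eta^k-\frac12\eta^{2A}.$$

Since $\psi_2(2X)=L_A$, it suffices to show that the tangent $y(t)$ to $\psi_2$ at $t=2X$ lies below both functions.

As a function of $\eta$, $\psi_2$ has derivative between 0 and $1/\tau^2$. It is convex in $\eta$, because

$$\sum_{k\le A}k(k-1)=\frac{A(A^2-1)}3\ge A(2A-1)\qquad\text{for }A\ge6 .$$

As $\eta$ is convex and decreasing in $t$, so is $\psi_2$. Hence $y\le\psi_2$. Using $\psi_2\le1/\tau-1/2$ and $X\ge1/8$, we also get

$$y(t)\le y(0)\le\frac{3}{2\sqrt{2X}}-\frac12\le\frac52 .$$

The comparison with $\psi_1$ uses only $(8/9)^7<4/9$.

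- For $t\le1/9$, we have $\psi_1\ge\frac92[1-(8/9)^7]>\frac52\ge y$.
- For $t\ge1/9$, the function $(1-t)^7/\eta^2=(1+\tau)^7(1-\tau)^5$ decreases from the value $\frac94(8/9)^7<1$. Hence $\mu_1\le\eta\le\mu_2$, and $\psi_1\ge\psi_2\ge y$.

This completes the proof of Eq. (10).

The value $L_A$ is reached with two eigenstates, one active and one passive. The active state has weight $\sqrt{2X}$. Two active nucleons absorb each other completely within a disk of area $\sigma/4X$, and no other pair interacts. Inside the disk $T=2X$ and $m=\mu_2$, so the ratio tends to $L_A$. This amplitude has $\|Q\|^2=1/2X$, which satisfies Eq. (4) whenever $R\le X$.

**Universality.** The same argument applies to the total cross section, with $\chi_a=(1-\mu_a)/t$ in place of $\psi_a$. Here $\chi_2=\sum_{k<A}\eta^k$ is convex and decreasing in $t$, and its tangent is at most $3/(2\sqrt{2X})\le3$. For $t\le1/9$ we have $\chi_1\ge9[1-(8/9)^{7/2}]>3$, and for $t\ge1/9$ we have $\chi_1\ge\chi_2$. In the other direction, $1-S^A\le T+(A-1)TS$. Therefore

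$$\frac{1-\eta_0^A}{\sqrt{2X}}\le\frac{\sigma^{\rm tot}_{pA}}{\sigma}\le1+(A-1)(1-2X)+2\epsilon .\tag{16}$$

For $X<1/8$ the lower bound holds with $X$ replaced by $1/8$, because the tangent is decreasing. The left side is at least $1+\eta_0$. Thus, when $\epsilon\to0$, the ratio $\sigma^{\rm tot}_{pA}/\sigma$ tends to 1 if and only if $X\to1/2$. This is the converse of the black disk universality of [10, 11].

Symmetry is essential here. If only the projectile fluctuated, being a black disk with probability $2X$ and transparent otherwise, the ratio would tend to 1 for every $X$.

**The exact interval.** Let $\mathcal K$ be the set of non-negative, non-decreasing functions obeying Eq. (4) with the limiting $X$ and $R$. It is convex and weakly compact. Let $w_-=\mu(p)\mu'(p)$, which is bounded by $A$. We claim that

$$r_-=\min_{Q\in\mathcal K}(w_-,Q),\qquad r_+=\max_{Q\in\mathcal K}(w_+,Q).\tag{17}$$

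As in Eq. (3), $\int[1-\mu(S)^2]\,d^2b=\sigma\,(w_-,Q)$. By Eqs. (12), (14) and (15), both ratios lie between $(w_-,Q)$ and $(w_+,Q)+2\epsilon$. Along any admissible sequence, the functions $Q$ have a weak limit point in $\mathcal K$. Every limit of the ratios therefore lies in $[r_-,r_+]$.

Conversely, take $Q\in\mathcal K$ and put $d=1/2R-\|Q\|^2$. Add $\sqrt{kd}$ to $Q$ on $p>1-1/k$ and normalize the integral to 1. The resulting functions $Q_k$ converge weakly to $Q$, and $\|Q_k\|^2\to1/2R$. They define monotone elastic profiles whose $X$ and $R$ tend to the prescribed values.

For each such profile, interpolate linearly between $S_{ij}=S$ and the kernel that saturates Eq. (15). The elastic profile is unchanged, while $\sigma^{-1}\int(1-m^2)d^2b$ moves continuously from $(w_+,Q_k)$ to $(w_-,Q_k)$. A dilation then makes $\epsilon<1/k$. Every value in $[(w_-,Q),(w_+,Q)]$ is thus a limit.

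As $Q$ runs along the segment from the minimizer to the maximizer in Eq. (17), these intervals cover $[r_-,r_+]$. This proves the claim. Eq. (11) follows from the two extremal amplitudes constructed above.

## 6 Final Analysis and Outlook

Both conditions of Eq. (11) hold in the following cases, so the limits are optimal.

| $X=R$ | $r_-$ (N and O) | $r_+$ (N) | $r_+$ (O) |
|---|---|---|---|
| 1/3 | 0.725 | 1.632 | 1.694 |
| 0.3588 | 0.680 | 1.535 | 1.595 |
| 0.40 | 0.618 | 1.368 | 1.422 |

The middle row is the KFK case, with $\lambda=0.2824$ and $\Delta=0.1543$. The profile that is extremal for nitrogen gives 1.594 for oxygen, so the maximum for air lies between 1.548 and 1.549. To two decimals, the possible limits for air are

$$0.68\le\lim\frac{\sigma^{\rm prod}_{\rm p-air}}{\sigma}=\lim\frac{\sigma^{\rm inel}_{\rm p-air}}{\sigma}\le1.55 .$$

By Eq. (16), the ratio of total cross sections cannot tend to less than 1.18. The departure from black disk behaviour found by KFK in pA collisions is therefore forced by their elastic fraction, whatever the profile, screening and nuclear correlations.

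The value 1.48 is not forced. It lies within 5% of the largest possible value, while a one-channel grey disk with the same $\sigma$, $\sigma_{\rm el}$ and $B$ gives $(1-\lambda^{2A})/4X=0.70$. Nor does a large ratio require the Yukawa tail to which it is attributed in [1], since the maximizing profile of Eq. (13) has finite range.

These results are statements within Glauber-Gribov theory under Eq. (1). Complex or reflective eigenvalues in several channels are not covered, and analyticity in $s$ is not imposed on the extremal amplitudes. The band of Section 4 assumes independent nucleons, and its floor assumes one channel. The lower limit in Eq. (10) needs neither assumption, but it is far below the data at EAS energies. A tight finite-energy floor that includes inelastic screening remains to be found.
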